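\documentclass[reqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\begin{document}

\centerline{\LARGE\bf A short proof that planar multiple translative tiles}
\smallskip
\centerline{\LARGE\bf are multiple lattice tiles}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}\noindent{\large\bf Abstract.} We reprove the theorem of Liu and Yang that a planar convex body with a multiple translative tiling also has a multiple lattice tiling. The proof uses finite differences and the pigeonhole principle, and needs no structure theorem for the set of translations.

\bigskip\noindent{\large\bf 1. Introduction}

\medskip Consider a convex body $K\subset\mathbb{E}^d$ and a multiset $X\subset\mathbb{E}^d$ which is \emph{discrete}, in the sense that each bounded set contains only finitely many of its elements. Elements of $X$ are always counted with multiplicity. For a positive integer $k$, the family $K+X$ is a \emph{$k$-fold tiling} if each point lies in at least $k$ of the bodies $K+\mathbf{x}$, $\mathbf{x}\in X$, and in the interiors of at most $k$ of them. When $k$ is not specified we speak of a \emph{multiple tiling}. If such an $X$ exists, $K$ is a \emph{multiple translative tile}. If $X$ can be chosen to be a lattice, that is, a discrete subgroup spanning $\mathbb{E}^d$, then $K$ is a \emph{multiple lattice tile}.

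\smallskip For $k=1$, Venkov \cite{Ven} and McMullen \cite{McM} showed that $X$ can always be replaced by a lattice. Gravin, Robins and Shiryaev \cite{GRS} asked whether this remains true for larger $k$, if the multiplicity is allowed to change.

\smallskip In the plane, two earlier results bear on this question. In 1994, Bolle \cite{Bol} determined when a convex polygon forms a multiple tiling with a given lattice. In 2000, Kolountzakis \cite{Kol} showed that the translations in a multiple tiling by a convex polygon other than a parallelogram form a finite union of translated lattices. His proof is Fourier-analytic and rests on Cohen's idempotent theorem, in a form due to Meyer.

\smallskip In 2018, Liu \cite{Liu} and Yang \cite{Yang} independently settled the planar case. Both start from Kolountzakis' theorem and then have to extract one lattice from several, possibly incommensurable, ones. Liu does this by Poisson summation and the theorem of Evertse, Schlickewei and Schmidt on linear equations in multiplicative groups. Yang does it by a determinant computation and a case analysis which lead to Bolle's conditions. (An unpublished proof by Shiryaev is also mentioned in \cite{Liu}. We have not seen it.)

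\smallskip The proof below needs neither Kolountzakis' theorem nor a comparison of different lattices. Its point is that one does not have to describe $X$. It is enough to find one suitable lattice which is \emph{covered by finitely many translates of $X$}, and such a lattice appears when one takes differences of the multiplicity function of $X$ for as long as the result is non-zero. We prove the full statement:

\medskip\noindent{\bf Theorem 1 (Liu \cite{Liu}, Yang \cite{Yang}).} Every convex body in $\mathbb{E}^2$ which is a multiple translative tile is also a multiple lattice tile.

\vspace{1cm}\noindent{\large\bf 2. Preparation}

\medskip We quote only one result, the standard reduction to polygons, which both earlier proofs also use.

\medskip\noindent{\bf Theorem 2 (\cite[Theorem 1.1]{GRS} and \cite[Appendix]{Liu}).} A convex body in $\mathbb{E}^2$ which is a multiple translative tile is a centrally symmetric polygon.

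\medskip Let $P$ be a convex polygon symmetric about the origin, with consecutive vertices $\mathbf{v}_1,\dots,\mathbf{v}_{2m}$. For $1\le i\le m$ put
$$\mathbf{e}_i=\mathbf{v}_{i+1}-\mathbf{v}_i,\qquad \mathbf{e}_i^*=-(\mathbf{v}_i+\mathbf{v}_{i+1}),\qquad G_i=\{\mathbf{v}_i+s\mathbf{e}_i:\ 0\le s<1\}.$$
Thus $G_i$ is a half-open edge of $P$, and $G_i+\mathbf{e}_i^*$ is the opposite one. No two of the vectors $\mathbf{e}_i$ are parallel. No two of the vectors $\mathbf{e}_i^*$ are parallel either, because the line $\mathbb{R}\mathbf{e}_i^*$ meets $\partial P$ exactly in the midpoints of the $i$-th pair of edges.

\medskip\noindent{\bf Definition 1.} For a discrete multiset $X$ and a point $\mathbf{p}$, let $n_i^X(\mathbf{p})$ be the number of $\mathbf{x}\in X$ with $\mathbf{p}\in G_i+\mathbf{x}$.

\medskip The next lemma says that tiling amounts to the cancellation of opposite edges. It is known: the count goes back to Bolle \cite{Bol}, and versions of it occur in \cite{Kol}, \cite{GRS} and \cite{Yang}. We include the proof.

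\medskip\noindent{\bf Lemma 3.} Let $X$ be a non-empty discrete multiset. Then $P+X$ is a multiple tiling if and only if $\mathbf{e}_i^*$ is a period of $n_i^X$ for every $i$.

\medskip\noindent{\bf Proof.} The set $B=\partial P+X$ is a locally finite union of edges. Outside $B$, the number $N$ of translates containing a point is locally constant. Let $L$ be a line parallel to $\mathbf{e}_i$, and call $\mathbf{p}\in L$ \emph{normal} if every edge through $\mathbf{p}$ lies in $L$. A bounded part of $L$ has only finitely many non-normal points. Among the translates having a normal point $\mathbf{p}$ on their boundary, $n_i^X(\mathbf{p})$ lie on one side of $L$ and $n_i^X(\mathbf{p}-\mathbf{e}_i^*)$ on the other. So the jump of $N$ across $L$ at $\mathbf{p}$ is, up to sign,
\begin{equation}\label{jump}
n_i^X(\mathbf{p})-n_i^X(\mathbf{p}-\mathbf{e}_i^*).
\end{equation}

If $P+X$ is a multiple tiling, then $N$ is constant, so (\ref{jump}) vanishes at normal points. For an arbitrary $\mathbf{p}$ and all small $\varepsilon>0$, the point $\mathbf{p}+\varepsilon\mathbf{e}_i$ is normal on the line $\mathbf{p}+\mathbb{R}\mathbf{e}_i$. Since $G_i$ is half-open, (\ref{jump}) has the same value there as at $\mathbf{p}$. Hence (\ref{jump}) vanishes everywhere.

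Conversely, suppose that (\ref{jump}) vanishes for all $i$ and $\mathbf{p}$. Any two points outside $B$ can be joined by a polygonal path which meets $B$ finitely often and avoids the discrete set of points where non-parallel edges meet. Along this path $N$ has no jump, so $N$ is a constant $k$, and $k\ge1$ as $X\neq\emptyset$. Every point is a limit of points outside $B$, and therefore lies in at least $k$ translates and in the interiors of at most $k$. $\blacksquare$

\vspace{1cm}\noindent{\large\bf 3. Proof of Theorem 1}

\medskip By Theorem 2 we may take the body to be the polygon $P$ above. A parallelogram tiles with a lattice, so assume that $m\ge3$. Fix a multiple tiling $P+X$.

For a function $h$ on the plane write $\Delta_{\mathbf{w}}h(\mathbf{p})=h(\mathbf{p})-h(\mathbf{p}-\mathbf{w})$. These operators commute, and $\Delta_{\mathbf{w}}h=0$ means that $\mathbf{w}$ is a period of $h$. Using their products to isolate a periodic function is a familiar device in the study of discrete tilings; see Kari and Szabados \cite{KS} and Greenfeld and Tao \cite{GT}. Identity (\ref{dd}) below is a linear counterpart of \cite[Lemma 3]{Yang}, and corresponds to the Fourier zero sets computed in \cite{Kol}.

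\bigskip\noindent{\bf Lemma 4.} There are a lattice $\Lambda$ and a finite set $F$ such that $\Lambda\subseteq X+F$ and, for every $i$, at least one of $\mathbf{e}_i$ and $\mathbf{e}_i^*$ lies in $\Lambda$.

\medskip\noindent{\bf Proof.} Let $f(\mathbf{p})$ be the multiplicity of $\mathbf{p}$ in $X$. Among the segments $G_i+\mathbf{x}$, exactly $f(\mathbf{p})$ begin at $\mathbf{p}+\mathbf{v}_i$ and exactly $f(\mathbf{p}-\mathbf{e}_i)$ end there. Therefore
$$\Delta_{\mathbf{e}_i}f(\mathbf{p})=n_i^X(\mathbf{p}+\mathbf{v}_i)-\lim_{\varepsilon\to0^+}n_i^X(\mathbf{p}+\mathbf{v}_i-\varepsilon\mathbf{e}_i).$$
By Lemma 3 the right-hand side has period $\mathbf{e}_i^*$, so
\begin{equation}\label{dd}
\Delta_{\mathbf{e}_i}\Delta_{\mathbf{e}_i^*}f=0\qquad(1\le i\le m).
\end{equation}

Choose a maximal set $I\subseteq\{1,\dots,m\}$ for which the function
$$g=\Big(\prod_{i\in I}\Delta_{\mathbf{e}_i^*}\Big)f$$
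is not identically zero. This is possible because the empty set gives $g=f\ne0$. If $i\notin I$, then $\Delta_{\mathbf{e}_i^*}g=0$ by maximality. If $i\in I$, then $\Delta_{\mathbf{e}_i}g=0$ by (\ref{dd}). So the group $\Lambda$ of all periods of $g$ contains $\mathbf{e}_i$ or $\mathbf{e}_i^*$ for every $i$.

Since $g$ is a finite linear combination of translates of $f$, it vanishes outside $X+F_0$ for some finite set $F_0$. Take $\mathbf{z}$ with $g(\mathbf{z})\ne0$. Then $g$ is non-zero at every point of $\mathbf{z}+\Lambda$, and so $\Lambda\subseteq X+F$ with $F=F_0-\mathbf{z}$. In particular $\Lambda$ is discrete. Finally, as $m\ge3$, the group $\Lambda$ contains two of the $\mathbf{e}_i$ or two of the $\mathbf{e}_i^*$, so it spans the plane. $\blacksquare$

\bigskip\noindent{\bf Lemma 5.} With $\Lambda$ as in Lemma 4, for every $i$ there is a positive integer $\beta_i$ such that $\beta_i\mathbf{e}_i^*\in\Lambda+\mathbb{R}\mathbf{e}_i$.

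\medskip\noindent{\bf Proof.} The set $G_i+X=\{\mathbf{p}:n_i^X(\mathbf{p})>0\}$ is invariant under translation by $\mathbf{e}_i^*$, by Lemma 3. Hence so is $S=G_i+X+F$. Since $S$ contains $\mathbf{v}_i+\Lambda$, it contains $\mathbf{v}_i+j\mathbf{e}_i^*+\Lambda$ for every integer $j$.

Let $D$ be a fundamental parallelogram of $\Lambda$, and for each $j$ pick a point $\mathbf{p}_j$ of $\mathbf{v}_i+j\mathbf{e}_i^*+\Lambda$ in $D$. Only finitely many of the translates of $G_i$ which make up $S$ meet $D$. So there are $j<j'$ such that $\mathbf{p}_j$ and $\mathbf{p}_{j'}$ lie on the same one. Then $\mathbf{p}_{j'}-\mathbf{p}_j\in\mathbb{R}\mathbf{e}_i$, and we can take $\beta_i=j'-j$. $\blacksquare$

\bigskip It remains to check that the lattice
$$\Lambda'=\frac{1}{\beta_1\cdots\beta_m}\,\Lambda\ \supseteq\ \Lambda$$
gives a multiple tiling; this is the easy direction of Bolle's criterion \cite{Bol}. By Lemma 3, we must show for each $i$ that $\mathbf{e}_i^*$ is a period of $n_i^{\Lambda'}$. Every vector of $\Lambda'$ is a period of this function, so we are done if $\mathbf{e}_i^*\in\Lambda'$.

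Otherwise $\mathbf{e}_i\in\Lambda'$, by Lemma 4. Split $\Lambda'$ into cosets of $\mathbb{Z}\mathbf{e}_i$. The translates of $G_i$ by the vectors of one coset partition a line parallel to $\mathbf{e}_i$, so $n_i^{\Lambda'}$ is constant on every line in this direction. Thus every vector of $\Lambda'+\mathbb{R}\mathbf{e}_i$ is a period, and $\mathbf{e}_i^*$ is such a vector by Lemma 5.

Hence $P+\Lambda'$ is a multiple lattice tiling, which proves Theorem 1. $\blacksquare$

\end{document}
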